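\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent{\textbf {#1}  }}{\hfill$\Box$\bigskip}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The maximum spectral radius of $K_{s,t}$-free graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, maximum degree $\Delta$ and spectral radius
$\mu$. We prove that if $G$ has no $K_{s,t}$, where $t\geq s\geq2$, then
\[
\mu\leq(1+o(1))\max\left\{\sqrt{(s-1)\Delta},\
\left((t-s+1)(2m)^{s-1}\right)^{1/(2s-1)}\right\}.
\]
This is an edge-spectral form of the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem,
with F\"{u}redi's constant. We use it to find asymptotically the maximum spectral
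radius of $K_{2,t}$-free and of $K_{3,3}$-free graphs for every order and size.

For large even $q$, we show that a $C_{4}$-free graph with $q(q+1)^{2}/2$ edges,
at most $(2-\varepsilon)q^{2}$ vertices and $\mu\geq q(q+1)^{2}/(q^{2}+q+1)$ is a
polarity graph, apart from isolated vertices. We also prove that
$\mu=O(\sqrt{\Delta}+m^{1/(k+1)})$ if $G$ has no $C_{2k}$.\medskip

\textbf{Keywords: }\textit{spectral radius; Zarankiewicz problem; 4-cycles; even
cycles; polarity graph.}

\textbf{AMS classification: }05C50, 05C35.
\end{abstract}

Let $G$ be a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and
let $\mu=\mu(G)$ be the largest eigenvalue of its adjacency matrix. Nikiforov
\cite{Nik07,Nik09} proved that if $G$ has no $4$-cycle, then
\begin{equation}
\mu^{2}-\mu\leq n-1\text{, \ \ and \ \ }\mu^{2}\leq m\text{ \ for }m\geq9.
\label{nik}
\end{equation}
Each of these bounds ignores one of the two parameters, and each is attained only
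by graphs with very few edges. How large can $\mu$ be when $n$ and $m$ are both
prescribed?

For cliques, one inequality governs both parameters. As shown in \cite{Nik02}, a
$K_{r+1}$-free graph satisfies $\mu^{2}\leq2(1-1/r)m$. Since $\mu\geq2m/n$, this
implies Wilf's bound $\mu\leq(1-1/r)n$, which in turn implies Tur\'{a}n's bound
on $m$. Li, Liu and Zhang \cite{LLZa} extended this chain asymptotically to all
nonbipartite forbidden graphs.

For bipartite graphs the first link has been missing. Improving a result of Babai
and Guiduli \cite{BaGu09}, Nikiforov \cite{Nik10} obtained the second link:\medskip

\emph{If $t\geq s\geq2$ and $G$ has no $K_{s,t}$, then}
\begin{equation}
\mu\leq\left((t-s+1)^{1/s}+o(1)\right)n^{1-1/s}. \label{ord}
\end{equation}

This implies asymptotically F\"{u}redi's form \cite{Fur96a} of the
K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem. However, when only $m$ is given, the
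maximum of $\mu$ is $\sqrt{m}+O(1)$ for every forbidden bipartite graph other
than a star; see \cite{ZLS21,LZS24} for $K_{2,t}$ and cycles, and \cite{LLZb} in
general. The extremal graphs have a few vertices of huge degree, and the
Tur\'{a}n number leaves no trace in the main term.

Our main result shows that vertices of huge degree are the only obstacle.

\begin{theorem}
\label{th1}Fix $t\geq s\geq2$, and set
\[
\theta=\left((t-s+1)(2m)^{s-1}\right)^{1/(2s-1)}.
\]
If $G$ is a $K_{s,t}$-free graph with $m$ edges and maximum degree $\Delta$, then,
as $m\rightarrow\infty$,
\[
\mu^{2}(G)\leq(1+o(1))\max\left\{\min\{m,(s-1)\Delta\},\ \theta^{2}\right\}.
\]
\end{theorem}

Substituting $\Delta<n$ and $2m\leq\mu n$, we recover (\ref{ord}). Since
$\theta=o(\sqrt{m})$, we also recover $\mu\leq(1+o(1))\sqrt{m}$. Note that the
bound is the maximum of the two terms and not their sum, much as for random
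graphs \cite{KrSu03}.

Theorem \ref{th1} is tight for $K_{2,t}$ and $K_{3,3}$, whose Tur\'{a}n numbers
are known asymptotically. Write $\ex(n,F)$ for the maximum size of an $F$-free
graph of order $n$. For $m\leq\ex(n,F)$, let $\mu(n,m,F)$ be the maximum spectral
radius of an $F$-free graph with exactly $n$ vertices and exactly $m$ edges.

\begin{theorem}
\label{th2}The following hold as $m\rightarrow\infty$, uniformly in $n$.

(a) For fixed $k\geq1$ and $w=(4m^{2}/k)^{1/3}$,
\[
\mu^{2}(n,m,K_{2,k+1})=(1+o(1))\max\left\{\min\{m,n-w\},\ kw\right\};
\]

(b) $\mu^{2}(n,m,K_{3,3})=(1+o(1))\max\left\{\min\{m,2n\},\ (2m)^{4/5}\right\}.$
\end{theorem}

In particular, for $m\geq n$ we get
\[
\mu^{2}(n,m,C_{4})=(1+o(1))\max\left\{n-(2m)^{2/3},\ (2m)^{2/3}\right\}.
\]
Thus, as $m$ grows, the maximum of $\mu^{2}$ falls from about $n$ to about $n/2$,
which it reaches at $m\sim n^{3/2}/(4\sqrt{2})$, and then climbs back to about
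$n$. Before the turning point the maximum is due to a large star, and after it to
a projective plane.

In the second range we also have an exact result. Given a polarity of a
projective plane of order $q$, its \emph{polarity graph} joins two distinct points
if one lies on the polar line of the other. This graph is $C_{4}$-free and has
$q^{2}+q+1$ vertices. For prime powers $q$ there is one with $q(q+1)^{2}/2$ edges
\cite{Bro66,ERS66}, and F\"{u}redi \cite{Fur83} proved that for even $q$ no
$C_{4}$-free graph of this order has more edges. Here is a spectral strengthening
of his theorem, in which the order may be almost twice as large.

\begin{theorem}
\label{th3}Let $0<\varepsilon<1$, and let $q$ be even and sufficiently large. Let
$G$ be a $C_{4}$-free graph with $q(q+1)^{2}/2$ edges and at most
$(2-\varepsilon)q^{2}$ vertices. If
\[
\mu(G)\geq\frac{q(q+1)^{2}}{q^{2}+q+1},
\]
then $G$ is a polarity graph of a plane of order $q$, with possibly some isolated
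vertices.
\end{theorem}

Hence, if $q$ is a large power of $2$ and $q^{2}+q+1\leq n\leq(2-\varepsilon)q^{2}$,
only such graphs attain $\mu(n,q(q+1)^{2}/2,C_{4})$. By Theorem \ref{th2}, this
fails for $n\geq(2+\varepsilon)q^{2}$.

If sharp constants are not required, the dichotomy of Theorem \ref{th1} follows
from a bipartite Tur\'{a}n bound alone. Below, $e(X,Y)$ is the number of edges
between $X$ and $Y$.

\begin{theorem}
\label{th4}Let $0<\alpha<1$ and $C>0$. If $G$ has $m$ edges and maximum degree
$\Delta$, and
\[
e(X,Y)\leq C\left((|X||Y|)^{(1+\alpha)/2}+|X|+|Y|\right)
\]
for all disjoint sets of vertices $X$ and $Y$, then
$\mu(G)=O(\sqrt{\Delta}+m^{\alpha/(1+\alpha)})$, with a constant depending only on
$\alpha$ and $C$. In particular, if $k\geq2$ is fixed and $G$ has no $C_{2k}$, then
\[
\mu(G)=O\left(\sqrt{\Delta}+m^{1/(k+1)}\right).
\]
\end{theorem}

For regular graphs the last estimate is the even cycle theorem of Bondy and
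Simonovits. Stars show that its first term is needed, and generalized polygons
show that its second term is needed for $k=2,3,5$. Bounds in terms of $n$ under
related density conditions are given in \cite{XGC24,CZZ26}.

\subsection*{Proofs}

For a graph $G$ with adjacency matrix $A$ and a set of vertices $X$, we use:

- $e(G)$ for the size of $G$, and $G[X]$ for the subgraph induced by $X$;

- $\Gamma(u)$ for the neighborhood of a vertex $u$, and $d_{u}$ for its degree;

- $d_{X}(u)$ for $|\Gamma(u)\cap X|$;

- $A_{X}$ for the submatrix of $A$ formed by the rows indexed by $X$;

- $\Vert\cdot\Vert$ for the Euclidean norm of a vector and the operator norm of a
matrix.\medskip

We rely on four published results. The first is from \cite{Fur96a}; see also
\cite{Nik10}.

\begin{fact}
\label{fz}If $t\geq s\geq2$ and $G$ has no $K_{s,t}$, then all disjoint sets $X,Y$
satisfy
\[
e(X,Y)\leq(t-s+1)^{1/s}|X||Y|^{1-1/s}+s|Y|^{2-2/s}+s|X|.
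\]
\end{fact}

The second collects the asymptotics of \cite{Fur96b} and \cite{Bro66,Fur96a}.

\begin{fact}
\label{fex}$\ex(n,K_{2,k+1})=(\sqrt{k}/2+o(1))n^{3/2}$ and
$\ex(n,K_{3,3})=(1/2+o(1))n^{5/3}.$
\end{fact}

The third is the stability theorem of He, Ma and Yang \cite{HMY}, together with
Baer's bound on the number of absolute points of a polarity \cite{Bae46}.

\begin{fact}
\label{fst}Let $q$ be even and sufficiently large. A $C_{4}$-free graph with
$q^{2}+q+1$ vertices and at least $q(q+1)^{2}/2-0.2q+1$ edges is a subgraph of a
polarity graph of a plane of order $q$. In such a polarity graph all degrees are
$q$ or $q+1$, and at least $q+1$ vertices have degree $q$.
\end{fact}

The fourth follows from the theorem of Naor and Verstra\"{e}te \cite{NaVe05},
whose bound for even $k$ is stronger than stated here.

\begin{fact}
\label{fnv}If $k\geq2$ and $G$ has no $C_{2k}$, then all disjoint sets $X,Y$ satisfy
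\[
e(X,Y)\leq(2k-3)\left((|X||Y|)^{(k+1)/(2k)}+|X|+|Y|\right).
\]
\end{fact}

We also need a lemma, based on the row sum method of \cite{Nik10}.

\begin{lemma}
\label{le1}Let $t\geq s\geq2$, let $\gamma=1-1/(s-1)$, and let $X$ be a set of
vertices of a $K_{s,t}$-free graph.

(a) If $Y\subseteq\Gamma(u)$ for some vertex $u$, then
\[
\sum_{v\in Y}d_{X}(v)\leq(s-1)|Y|+t|X||Y|^{\gamma};
\]

(b) if all vertices of $X$ have degree at most $D$, then
$\Vert A_{X}\Vert^{2}\leq(s-1)D+t|X|D^{\gamma}.$
\end{lemma}

\begin{proof}
Any $s-1$ vertices of $X^{\prime}=X\backslash\{u\}$ have fewer than $t$ common
neighbors in $Y$. Setting $a_{v}=\max\{0,d_{X}(v)-s+1\}$, we find that
\[
\sum_{v\in Y}a_{v}^{s-1}\leq(s-1)!\sum_{v\in Y}\binom{d_{X^{\prime}}(v)}{s-1}
\leq t|X|^{s-1}.
\]
By H\"{o}lder's inequality $\sum_{v\in Y}a_{v}\leq t|X||Y|^{\gamma}$, proving
\emph{(a)}.

The sum of row $u$ of $A_{X}A_{X}^{T}$ is $\sum_{v\in\Gamma(u)}d_{X}(v)$. The
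spectral radius of a nonnegative matrix is at most its largest row sum, so
\emph{(b)} follows from \emph{(a)}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}

Set $c=t-s+1$, $\gamma=1-1/(s-1)$, $N=2m/\theta$ and $L=\log m$. Note that
\[
m=\Theta(\theta^{3-\gamma}),\text{ \ \ }N=\Theta(\theta^{2-\gamma}),\text{ \ \ }
\theta=\Theta(N^{1-1/s}).
\]
Call a set of edges \emph{negligible} if it forms a graph of spectral radius
$o(\theta)$. By the triangle inequality, deleting such a set changes $\mu$ by
$o(\theta)$. We shall delete a few negligible sets and be left with two
vertex-disjoint graphs, one for each term of the bound.

\begin{claim}
\label{cl1}The edges incident to vertices with degree in $(L\theta,\theta^{2}/L]$
form a negligible set.
\end{claim}

\begin{proof}
Split these vertices into classes with degrees in $(D/2,D]$, where $D=2^{i}L\theta$,
$i\geq1$ and $D\leq2\theta^{2}/L$. Such a class $X$ has at most $4m/D$ vertices,
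and the edges incident to it form a graph of spectral radius at most
$2\Vert A_{X}\Vert$. By Lemma \ref{le1},
\[
\Vert A_{X}\Vert^{2}=O\left(D+mD^{\gamma-1}\right)
=O\left(D+\theta^{2}(\theta/D)^{1-\gamma}\right).
\]
Taking square roots and summing two geometric series, we get a total of
$O(\theta L^{-1/2}+\theta L^{-(1-\gamma)/2})=o(\theta)$.
\end{proof}

Let $T$ be the set of vertices of degree greater than $\theta^{2}/L$, and let
$G_{0}$ be the graph induced by the vertices of degree at most $L\theta$. Then
$|T|=O(L\theta^{1-\gamma})$.

Delete from $G_{0}$, one at a time, vertices whose current degree is less than
$\theta/L^{2}$, and let $U$ be the set that remains. Every $v\in U$ satisfies
$d_{U}(v)\geq\theta/L^{2}$, and so $|U|\leq L^{2}N$.

The edges lost in this process are negligible, by an argument of Hayes
\cite{Hay06}. Indeed, orient each of them away from the end that was deleted
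first. The adjacency matrix of the resulting digraph has row sums at most
$\theta/L^{2}$ and column sums at most $L\theta$, and hence norm at most
$\theta/\sqrt{L}$. Adding its transpose at most doubles the norm.

\begin{claim}
\label{cl2}The edges within $T$ and the edges between $T$ and $U$ form negligible
sets.
\end{claim}

\begin{proof}
Applying Lemma \ref{le1}(b) to $G[T]$ with $D=|T|$, we get
$\mu^{2}(G[T])=O(|T|^{1+\gamma})=O(L^{2}\theta)$.

Let $u\in T$ and $Y=\Gamma(u)\cap U$. Lemma \ref{le1}(a) gives
\[
|Y|\theta/L^{2}\leq\sum_{v\in Y}d_{U}(v)\leq s|Y|+t|U||Y|^{\gamma}.
\]
Hence $|Y|^{1-\gamma}=O(L^{4}\theta^{1-\gamma})$, and so $|Y|=O(L^{4s}\theta)$. Now
apply Lemma \ref{le1}(b), with $X=T$, to the bipartite graph between $T$ and $U$.
The square of its spectral radius is
\[
O\left(L^{4s}\theta+L\theta^{1-\gamma}(L^{4s}\theta)^{\gamma}\right)
=O(L^{4s+1}\theta)=o(\theta^{2}),
\]
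as required.
\end{proof}

The remaining edges form two vertex-disjoint graphs: $G[U]$, and a bipartite graph
$G_{1}$ with one class $T$. Since $G_{1}$ is bipartite, $\mu^{2}(G_{1})\leq m$.
Since $|T|=o(\theta^{2(1-\gamma)})$, Lemma \ref{le1}(b) gives
\[
\mu^{2}(G_{1})\leq(s-1)\Delta+t|T|\Delta^{\gamma}
=(s-1)\Delta+o\left(\max\{\theta^{2},\Delta\}\right).
\]
As $\Delta\leq\min\{m,(s-1)\Delta\}$, the graph $G_{1}$ satisfies the required
bound. The next claim therefore finishes the proof.

\begin{claim}
\label{cl3}$\mu(G[U])\leq(1+o(1))\theta.$
\end{claim}

\begin{proof}
Let $A$ be the adjacency matrix of $G[U]$, and let $\mathbf{x}$ be a nonnegative
unit eigenvector to $\lambda=\mu(G[U])$. We may assume that $\lambda\geq\theta$.
Set $a=\lfloor N/L^{5}\rfloor$. By Lemma \ref{le1}(b), every $X\subseteq U$ with
$|X|\leq a$ satisfies
\[
\Vert A_{X}\Vert^{2}=O\left(L\theta+NL^{-5}(L\theta)^{\gamma}\right)
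=O(\theta^{2}/L^{4}).
\]
In particular, $|U|>a$. Let $X$ consist of $a$ vertices with largest entries of
$\mathbf{x}$, and let $\tau$ be the least of these entries. Write
$\mathbf{x}=\mathbf{y}+\mathbf{z}$, where $\mathbf{y}$ is supported on $X$ and
$\mathbf{z}$ on $U\backslash X$, and set $\sigma=\sum_{v}z_{v}$.

The coordinates in $X$ satisfy
\begin{equation}
\lambda\mathbf{y}=A_{X}\mathbf{y}+A_{X}\mathbf{z}. \label{eig}
\end{equation}
Every entry of $A_{X}\mathbf{z}$ is at most $L\theta\tau$, and
$\Vert A_{X}\Vert\leq\lambda/2$. Hence
\begin{equation}
\Vert\mathbf{y}\Vert\leq2L\tau\sqrt{a}. \label{top}
\end{equation}
This shows that $\tau>0$, for otherwise $\mathbf{y}=\mathbf{z}=\mathbf{0}$.

For $\xi\geq0$, let $Y_{\xi}=\{v:z_{v}>\xi\}$. Summing the coordinates of
(\ref{eig}), we get
\[
\lambda a\tau\leq\sqrt{a}\,\Vert A_{X}\Vert\Vert\mathbf{y}\Vert
+\int_{0}^{\tau}e(X,Y_{\xi})\,d\xi.
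\]
By (\ref{top}), the first term is $O(\theta a\tau/L)$. For the second we use Fact
\ref{fz}, whose error terms are at most $s|U|^{2-2/s}+sa=o(a\theta)$. Since
$\int_{0}^{\tau}|Y_{\xi}|\,d\xi=\sigma$, Jensen's inequality yields
\begin{equation}
(1-o(1))\lambda\leq\frac{c^{1/s}}{\tau}\int_{0}^{\tau}|Y_{\xi}|^{1-1/s}\,d\xi
\leq c^{1/s}\left(\frac{\sigma}{\tau}\right)^{1-1/s}. \label{one}
\end{equation}

On the other hand, (\ref{top}) and $\theta a\leq2m/L^{5}$ give
\begin{equation}
\lambda\sigma\leq\sum_{v\in U}d_{U}(v)x_{v}\leq2m\tau
+L\theta\sqrt{a}\,\Vert\mathbf{y}\Vert\leq(1+2L^{-3})\,2m\tau. \label{two}
\end{equation}
Combining (\ref{one}) and (\ref{two}), we obtain
$\lambda^{s}\leq(1+o(1))c(2m/\lambda)^{s-1}$, that is,
$\lambda\leq(1+o(1))\theta$. This proves Claim \ref{cl3} and Theorem \ref{th1}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

Let $F=K_{s,t}$ be the forbidden graph, and let $R$ be the maximum on the right
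side of the asserted formula. Note that $\theta^{2}=kw$ in case \emph{(a)}, and
$\theta^{2}=(2m)^{4/5}$ in case \emph{(b)}.

Let $p\leq n$ be the least integer with $\ex(p,F)\geq m$. By Fact \ref{fex}, we
have $p\sim w$ in case \emph{(a)} and $p\sim(2m)^{3/5}$ in case \emph{(b)}. In
both cases $2m/p\sim\theta$.

An $F$-free graph of order $p$ and size $m$, with $n-p$ isolated vertices added,
shows that $\mu(n,m,F)\geq2m/p$. Next, if $n\geq p+s$, set
\[
h=\min\{\lfloor m/(s-1)\rfloor,\ n-p-s+1\}.
\]
Take the disjoint union of $K_{s-1,h}$, an $F$-free graph of order $p$ and size
$m-(s-1)h$, and the necessary number of isolated vertices. This graph shows that
\[
\mu^{2}(n,m,F)\geq\min\{m,(s-1)(n-p)\}-s^{2},
\]
which is trivially true also for $n<p+s$. Since $p=w+o(R)$ in case \emph{(a)} and
$p=o(R)$ in case \emph{(b)}, the lower bounds follow.

The upper bound in \emph{(b)} is immediate from Theorem \ref{th1}. So is the upper
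bound in \emph{(a)} if $n>m^{5/6}$, because then $w=o(\min\{m,n\})$.

Let $n\leq m^{5/6}$, and let $u$ be a vertex of degree $\Delta$ in a
$K_{2,k+1}$-free graph of order $n$ and size $m$. Every other vertex has at most
$k$ neighbors in $\Gamma(u)$, so at most $(k+1)n$ edges meet $\Gamma(u)$.
Therefore,
\begin{equation}
\ex(n-\Delta,K_{2,k+1})\geq m-(k+1)n=(1-o(1))m. \label{del}
\end{equation}
By Fact \ref{fex}, $\Delta\leq n-w+o(w)$, and Theorem \ref{th1} completes the
proof.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th3}}

Set $\nu=q^{2}+q+1$ and $M=q(q+1)^{2}/2$, so that $(q+1)\nu=2M+q+1$. All constants
below may depend on $\varepsilon$. By (\ref{del}) with $k=1$, we have
$\Delta\leq(1-\varepsilon/2)q^{2}$.

We first discard the edges that contribute little to the spectral radius, in the
spirit of \cite{LZS24}. Then we show that the remaining graph has exactly $\nu$
vertices, and finally that no edge was discarded.

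Set $\delta=\varepsilon/8$. Among the subgraphs of $G$ without isolated vertices,
choose $H$ to maximize $\mu(H)-\delta e(H)/q^{2}$. From now on, degrees and
neighborhoods refer to $H$. Write $N$ for its order, and set $\mu=\mu(H)$ and
$r=M-e(H)$. Comparing $H$ with $G$, we get
\begin{equation}
q+1-\mu\leq\frac{q+1}{\nu}+\frac{\delta r}{q^{2}}<\frac{1}{q}+\frac{\delta r}{q^{2}}.
\label{low}
\end{equation}
Since $r\leq q^{3}$, we have $\mu\geq(1-\delta)q$, and so
$\mu^{2}-\Delta\geq\varepsilon q^{2}/4$. Also, $\mu=O(q)$ by (\ref{nik}).

Let $A$ be the adjacency matrix of $H$, let $D$ be the diagonal matrix of its
degrees, and let $J$ be the all-ones matrix. Let $B$ be the adjacency matrix of the
graph joining two distinct vertices if they have no common neighbor in $H$. As $H$
is $C_{4}$-free,
\begin{equation}
A^{2}=J+D-I-B. \label{sq}
\end{equation}

Let $\mathbf{x}$ be a nonnegative unit eigenvector to $\mu$, and set
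$\sigma=\sum_{u}x_{u}\leq2q$. By (\ref{sq}), $(\mu^{2}-d_{u}+1)x_{u}\leq\sigma$, and
so $x_{u}=O(1/q)$. For every edge $uv$, the Rayleigh principle and the choice of $H$
give
\[
\mu-2x_{u}x_{v}\leq\mu(H-uv)\leq\mu-\delta/q^{2}.
\]
Hence $x_{u}=\Theta(1/q)$ for all $u$. Consequently, $N=\Theta(q^{2})$,
$\sigma=\Theta(q)$, and $d_{u}=\Theta(q)$ for all $u$.

Set $f_{u}=q+1-d_{u}$ and $j=N-\nu$. Then
\begin{equation}
\Phi:=\sum_{u}f_{u}=(q+1)(j+1)+2r. \label{phi}
\end{equation}

\begin{claim}
\label{cl4}We have $\sum_{u}|f_{u}|=O(q)$, $r=O(q)$ and $j=O(1)$.
\end{claim}

\begin{proof}
Let $\mathbf{1}$ be the all-ones vector, and set $g(x)=x^{3}-x^{2}+x$. Multiply
(\ref{sq}) by $\mathbf{1}^{T}A$ on the left and by $\mathbf{x}$ on the right. Using
$\sum_{u}d_{u}x_{u}=\mu\sigma$, we obtain
\begin{equation}
\mathbf{1}^{T}AB\mathbf{x}-\sum_{u}(d_{u}-\mu)^{2}x_{u}
=\sigma\left(2e(H)-g(\mu)\right). \label{id}
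\end{equation}
Let the integer $h$ be a median of the degrees, and set $S=\sum_{u}|d_{u}-h|$. Since
$\mu$ is the mean of the degrees with weights $x_{u}$,
\begin{equation}
\sum_{u}(d_{u}-\mu)^{2}x_{u}\leq\sum_{u}(d_{u}-h)^{2}x_{u}=O(S)
\text{ \ and \ }|\mu-h|=O(S/q^{2}). \label{mean}
\end{equation}

To bound the first term in (\ref{id}), we use the classical observation that $A$
commutes with the right side of (\ref{sq}); compare \cite{EFH80}. For nonadjacent
$u$ and $v$, it gives
\[
(AB)_{uv}-(AB)_{vu}=d_{u}-d_{v}.
\]
The entries of $AB$ are nonnegative, so $(AB)_{uv}+(AB)_{vu}\geq|d_{u}-d_{v}|$.
Every vertex $u$ has at least $N/3$ nonneighbors $v$ with
$|d_{u}-d_{v}|\geq|d_{u}-h|$. Therefore,
\[
\mathbf{1}^{T}AB\mathbf{x}\geq\frac{NS}{6}\min_{v}x_{v}=\Omega(qS).
\]
Now (\ref{id}) and (\ref{mean}) imply that $2e(H)-g(\mu)\geq c_{0}S$ for some
constant $c_{0}>0$.

The function $g$ is increasing and $g(q+1)=2M+q+1$, so $\mu<q+1$. Since
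$g^{\prime}\leq4q^{2}$ on $[0,q+1]$, inequality (\ref{low}) gives
$g(\mu)\geq2M-3q-r/2$. Thus
\[
c_{0}S+3r/2\leq3q.
\]
By (\ref{low}) and (\ref{mean}), both $q+1$ and $h$ are within $O(1/q)$ of $\mu$.
Hence $h=q+1$ and $S=\sum_{u}|f_{u}|$. Finally, $j=O(1)$ by (\ref{phi}).
\end{proof}

Let $b_{u}$ be the sum of row $u$ of $B$. Counting the paths of length $2$ starting
at $u$, we see that
\begin{equation}
b_{u}=N-1-\sum_{v\in\Gamma(u)}(d_{v}-1)=j+qf_{u}+\sum_{v\in\Gamma(u)}f_{v}.
\label{bu}
\end{equation}
Write $\mathbf{f}$ for the vector with entries $f_{u}$.

\begin{claim}
\label{cl5}$(q+1)j+7r/4\leq(1+o(1))\Vert\mathbf{f}\Vert^{2}/q+o(1).$
\end{claim}

\begin{proof}
By (\ref{bu}) and Claim \ref{cl4}, $\Vert B\Vert^{2}\leq\sum_{u}b_{u}=O(q^{2})$.
Write a multiple of $\mathbf{x}$ as $\mathbf{1}+\mathbf{y}$, where
$\mathbf{y}\perp\mathbf{1}$. Then (\ref{sq}) gives
$\Vert A\mathbf{y}\Vert^{2}=O(q)\Vert\mathbf{y}\Vert^{2}$.

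Multiply the equation $\mu(\mathbf{1}+\mathbf{y})=(q+1)\mathbf{1}-\mathbf{f}
+A\mathbf{y}$ first by $\mathbf{y}^{T}$ and then by $\mathbf{1}^{T}$. We get
\[
\mu\Vert\mathbf{y}\Vert^{2}=-\mathbf{f}^{T}\mathbf{y}+\mathbf{y}^{T}A\mathbf{y}
\text{ \ \ and \ \ }(q+1-\mu)N=\Phi+\mathbf{f}^{T}\mathbf{y}.
\]
The first equation implies that
$\Vert\mathbf{y}\Vert\leq(1+o(1))\Vert\mathbf{f}\Vert/q$. The second, together with
(\ref{low}), now gives
\[
\Phi-(1+o(1))\Vert\mathbf{f}\Vert^{2}/q\leq(q+1-\mu)N\leq q+1+r/4+o(1),
\]
and the claim follows from (\ref{phi}).
\end{proof}

\begin{claim}
\label{cl6}We have $j=0$ and $r=O(q^{2/3})$.
\end{claim}

\begin{proof}
Since all degrees are $\Theta(q)$, there is a constant $c\in(0,1)$ such that
$f_{u}\leq(1-c)q$ for all $u$. Set $f_{u}^{+}=\max\{f_{u},0\}$.

We first show that the negative values of $f_{u}$ have sum $O(1)$. Let $f_{u}<0$,
and set $Q=\sum_{v\in\Gamma(u)}f_{v}^{+}=O(q)$. As $b_{u}\geq0$, equation (\ref{bu})
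gives $Q\geq q|f_{u}|-O(1)$. Thus $|f_{u}|=O(1)$, and
\[
\sum_{v,w\in\Gamma(u),\ v\neq w}f_{v}^{+}f_{w}^{+}\geq Q\left(Q-(1-c)q\right)
=\Omega(q^{2}).
\]
A pair $v,w$ has at most one common neighbor, and
$(\sum_{v}f_{v}^{+})^{2}=O(q^{2})$. So there are only $O(1)$ vertices $u$ with
$f_{u}<0$, as desired.

Let $W=\{w:f_{w}\geq q^{2/3}\}$ and $\Phi_{W}=\sum_{w\in W}f_{w}$. Let $U$ be the set
of vertices of degree $q+1$ with no neighbor in $W$. By Claim \ref{cl4},
$|W|=O(q^{1/3})$ and $N-|U|=O(q^{4/3})$. We estimate $\sum_{u\in U}b_{u}$ in two
ways.

The lower bound uses a parity observation of F\"{u}redi \cite{Fur83}. If $u\in U$,
then $\Gamma(u)$ has an odd number of vertices and induces a graph of maximum degree
at most $1$. So some $v\in\Gamma(u)$ has no common neighbor with $u$; note that
$v\notin W$. In addition, $b_{w}\geq qf_{w}-O(1)$ for every $w\in W$, by (\ref{bu}).
Hence
\[
\sum_{u\in U}b_{u}\geq|U|+\sum_{w\in W}\left(b_{w}-(N-|U|)\right)
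\geq q^{2}+q\Phi_{W}-O(q^{5/3}).
\]
On the other hand, a vertex $v$ with $f_{v}>0$ has degree at most $q$, and so
(\ref{bu}) and (\ref{phi}) give
\[
\sum_{u\in U}b_{u}\leq j|U|+q\sum_{v\notin W}f_{v}^{+}
=(2j+1)q^{2}+2qr-q\Phi_{W}+O(q^{4/3}).
\]
Comparing the two estimates, we find that
\begin{equation}
\Phi_{W}\leq jq+r+O(q^{2/3}). \label{par}
\end{equation}

Next, $\Vert\mathbf{f}\Vert^{2}\leq(1-c)q\Phi_{W}+O(q^{5/3})$, and Claim \ref{cl5}
implies that
\begin{equation}
jq+7r/4\leq(1-c/2)\Phi_{W}+O(q^{2/3}). \label{var}
\end{equation}
Adding (\ref{par}) and (\ref{var}), we get $c\Phi_{W}/2+3r/4=O(q^{2/3})$. The same two
inequalities now show that $|j|q=O(q^{2/3})$, and so $j=0$.
\end{proof}

By Claim \ref{cl6} and Fact \ref{fst}, $H$ is a spanning subgraph of a polarity graph
$P$. Hence the entries of $\mathbf{f}$ are nonnegative, and at least $q+1$ of them are
positive. Their sum is $q+1+2r$, so
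\[
\Vert\mathbf{f}\Vert^{2}\leq q+(2r+1)^{2}.
\]
Since $r=o(q)$, Claim \ref{cl5} gives $7r/4\leq1+o(r+1)$, and therefore $r=0$. Thus
$H$ contains all $M$ edges of $G$. As $e(P)\leq M$, we conclude that $H=P$, and
Theorem \ref{th3} is proved.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th4}}

We use a dyadic decomposition of the eigenvector, a standard device; see, e.g.,
\cite{BoNi04}. Let $\mathbf{x}$ be a nonnegative unit eigenvector to $\mu(G)$, and
number the vertices so that $x_{1}\geq x_{2}\geq\cdots\geq x_{n}$. For
$0\leq i\leq\log_{2}n$, set
\[
V_{i}=\{v:2^{i}\leq v<2^{i+1}\}\text{ \ \ and \ \ }y_{i}=2^{i/2}x_{2^{i}}.
\]
For $i\geq1$ we have $y_{i}^{2}\leq2\sum_{v\in V_{i-1}}x_{v}^{2}$, and so
$\sum_{i}y_{i}^{2}\leq3$.

For $i\leq j$, let $m_{ij}$ be the number of edges with one end in $V_{i}$ and the
other in $V_{j}$. Then
\[
m_{ij}\leq m,\text{ \ \ }m_{ij}\leq2^{i}\Delta,\text{ \ \ }
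m_{ij}=O\left(2^{(i+j)(1+\alpha)/2}+2^{j}\right).
\]
For $i=j$, the last bound follows by applying the hypothesis to a bipartition of
$V_{i}$ that cuts at least half of its edges. Therefore
$2^{-(i+j)/2}m_{ij}=O(a_{i+j}+b_{j-i})$, where
\[
a_{l}=\min\{2^{-l/2}m,\ 2^{\alpha l/2}\}\text{ \ \ and \ \ }
b_{l}=\min\{2^{-l/2}\Delta,\ 2^{l/2}\}.
\]
Both sequences decay geometrically on each side of their maxima. Hence
$\sum_{l\geq0}a_{l}=O(m^{\alpha/(1+\alpha)})$ and
$\sum_{l\geq0}b_{l}=O(\sqrt{\Delta})$. Using $2y_{i}y_{j}\leq y_{i}^{2}+y_{j}^{2}$,
we obtain
\[
\mu(G)\leq2\sum_{i\leq j}2^{-(i+j)/2}m_{ij}y_{i}y_{j}
=O\Big(\sum_{l\geq0}(a_{l}+b_{l})\Big)\sum_{i}y_{i}^{2}
=O\left(\sqrt{\Delta}+m^{\alpha/(1+\alpha)}\right).
\]
By Fact \ref{fnv}, the hypothesis holds with $\alpha=1/k$ if $G$ has no $C_{2k}$.
This gives the second assertion.\hfill$\Box$

\subsection*{Concluding remarks}

Theorem \ref{th1} uses Fact \ref{fz}, and Theorem \ref{th3} uses Fact \ref{fst}. They
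strengthen F\"{u}redi's theorems, but do not give independent proofs of them.

For $t>(s-1)!$, norm graphs \cite{ARS99} show that
$\ex(n,K_{s,t})=\Theta(n^{2-1/s})$. Theorem \ref{th1} and the two constructions in
the proof of Theorem \ref{th2} then give
\[
\mu^{2}(n,m,K_{s,t})=\Theta\left(\min\{m,n\}+m^{(2s-2)/(2s-1)}\right).
\]
An asymptotic formula valid for all $m$ would determine the asymptotics of
$\ex(n,K_{s,t})$, which we do not attempt here.

Two questions are left open. The first is whether Theorem \ref{th3} holds for odd
$q$; parity enters our proof only in Claim \ref{cl6} and Fact \ref{fst}. The second,
raised in \cite{Nik09}, is to find the exact maximum spectral radius of
$K_{2,k+1}$-free graphs of order $n$ for $k\geq2$. Theorem \ref{th2} gives the main
term for every size, but no further terms.

\end{document}
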